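# Global dynamics of a multi-strain SIR model with cross-immunity: convergence to equilibrium and ultrametricity of the antigenic distance

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a history-based SIR model with an arbitrary number of pathogen strains. Cross-immunity reduces susceptibility, infectivity or both, and its strength depends on the antigenic distance to the closest strain that the host has encountered. We determine exactly which patterns of cross-immunity can sustain oscillations. If the antigenic distance is an ultrametric, that is, if the strains form a hierarchy of nested clusters, then for all transmission and recovery rates one equilibrium attracts every trajectory on which all strains are initially present. For every other distance, there are transmission rates and a common recovery rate for which almost every trajectory fails to converge. The proof of stability uses a Lyapunov function with one term for each cluster. The proof of the converse is based on a resonance between two strains, mediated by a third.

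## 1 Introduction

The simplest model of competition between $n$ strains of a pathogen assumes that infection with one strain protects against all of them. It has the form
$$
\dot S=\mu-\mu S-\sum_{i=1}^n\beta_iI_iS,\qquad \dot I_i=\beta_iI_iS-(\gamma_i+\mu)I_i, \tag{1}
$$
where $S$ is the fraction of susceptible hosts, $I_i$ is the fraction infected with strain $i$, $\beta_i$ and $\gamma_i$ are the transmission and recovery rates, and $\mu$ is the birth and death rate. The outcome is decided by the reproduction numbers $R_i=\beta_i/(\gamma_i+\mu)$. If the largest of them exceeds one and belongs to a single strain, then this strain excludes the others (Bremermann and Thieme 1989).

For influenza and many other infections, protection is only partial and decreases with the antigenic distance between strains. *History-based* models account for this by grouping hosts according to the set of strains that they have encountered. They were introduced for two strains by Castillo-Chavez et al. (1989) and for any number of strains by Andreasen et al. (1997); see Kucharski et al. (2016) for a review.

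Unlike (1), these models can oscillate without seasonal forcing. Hopf bifurcations were found for four strains (Andreasen et al. 1997) and for a linear chain of three strains (Lin et al. 1999). Cycles and chaos occur in multi-locus models (Gupta et al. 1998), and travelling waves occur in strain space (Gomes et al. 2002). Symmetric arrangements were analyzed by Dawes and Gog (2002), Abu-Raddad and Ferguson (2005) and Blyuss (2014). If hosts cannot carry two infections at once, even two strains can oscillate when cross-immunity is asymmetric (Chung and Lui 2016; Gavish 2024, 2026).

These results are local or numerical, and they concern particular arrangements of strains. Global results are known when cross-immunity is complete or there are no secondary infections (Bremermann and Thieme 1989; Meehan et al. 2017; Adenane et al. 2026). To our knowledge, the question of which patterns of partial cross-immunity can generate oscillations, and which force convergence to equilibrium, has remained open.

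In this paper, we answer this question for the model in which the history is updated at the moment of infection and protection is determined by the closest strain in the history. The answer does not depend on the number of strains, or on whether immunity acts on susceptibility or on infectivity. All trajectories converge for all rates if and only if the antigenic distance satisfies the strong triangle inequality.

The proof of stability combines the logarithmic function of Volterra (see Korobeinikov and Wake 2002) with quadratic terms, as has been done for a single strain (Vargas-De-León 2011). We use one quadratic term for the fraction of hosts who have escaped each cluster of strains. Overlapping variables of this kind were used for models with reduced infectivity by Gupta et al. (1998) and Ferguson and Andreasen (2002). For the converse, we tune two weakly damped modes to the same frequency. Gavish (2024) identified such a resonance as a source of instability in a two-strain model.

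Section 2 describes the model. Section 3 contains preliminary facts about equilibria and clusters. The main results are stated in Section 4, where stability is also proved. Section 5 contains the proof of the converse.

## 2 Model

### 2.1 Immune histories and antigenic distance

Let $S_J$ be the fraction of hosts who have been, or currently are, infected with exactly the strains in $J\subset\{1,\dots,n\}$. The antigenic distances satisfy
$$
d_{ii}=0,\qquad 0<d_{ij}=d_{ji}\le 1\quad (i\ne j).
$$
The triangle inequality is not assumed. We put
$$
d(i,J)=\min_{j\in J}d_{ij},\qquad d(i,\emptyset)=1,
$$
and denote by $0=r_0<r_1<\dots<r_m=1$ the values taken by $d(i,J)$.

A host with history $J\not\ni i$ has relative susceptibility $\sigma(d(i,J))$ to strain $i$. If infected, this host has relative infectivity $\tau(d(i,J))$. The functions $\sigma,\tau:\{r_1,\dots,r_m\}\to(0,1]$ are nondecreasing and satisfy
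$$
\sigma(r)\tau(r)=r. \tag{2}
$$
Relation (2) only fixes the scale of distances. If $\sigma$ and $\tau$ are nondecreasing functions of some other distance, we take their product as the new distance. The choice $\sigma(r)=r$ gives pure reduction of susceptibility, and $\tau(r)=r$ gives pure reduction of infectivity. We set $\sigma(0)=\tau(0)=0$.

### 2.2 Equations

Let $\lambda_i$ be the force of infection of strain $i$, that is, $\beta_i$ times its prevalence weighted by infectivity. With $\nu_i=\gamma_i+\mu$, the model reads
$$
\begin{aligned}
\dot S_J&=\mu\delta_{J,\emptyset}-\mu S_J+\sum_{i\in J}\sigma\big(d(i,J\setminus\{i\})\big)\lambda_iS_{J\setminus\{i\}}-\sum_{i\notin J}\sigma\big(d(i,J)\big)\lambda_iS_J,\\
\dot\lambda_i&=\lambda_i(\beta_iu_i-\nu_i),\qquad\qquad u_i=\sum_Jd(i,J)S_J .
\end{aligned}\tag{3}
$$
All the rates $\mu,\beta_i,\gamma_i$ are positive, and $R_i=\beta_i/\nu_i$. We consider (3) in the forward invariant domain
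$$
\mathfrak D=\Big\{(S,\lambda):\ S_J\ge0,\ \sum_JS_J=1,\ \lambda_i\ge0\Big\}.
$$

The distance is called an *ultrametric* if
$$
d_{ik}\le\max\{d_{ij},d_{jk}\}\quad\text{for all } i,j,k. \tag{4}
$$
Equivalently, the strains are the leaves of a rooted tree, and $d_{ij}$ is the height of the last common ancestor of $i$ and $j$.

## 3 Preliminaries

### 3.1 Basic estimates

Put
$$
w_i=\sum_{J\not\ni i}S_J,\qquad q_i=\sum_J\sigma(d(i,J))S_J.
$$
Then
$$
\dot w_i=\mu-\mu w_i-\lambda_iq_i,\qquad r_1w_i\le u_i\le q_i\le w_i. \tag{5}
$$
Hence $p=w_i+\lambda_i/\beta_i$ satisfies $\dot p\le\mu-\mu p$, and all trajectories are bounded.

The first group of equations (3) can be written as
$$
\dot S=\mu e_\emptyset-\mu S+\sum_i\lambda_iA_iS.
$$
Here each matrix $A_i$ has nonnegative off-diagonal entries, zero column sums and diagonal entries in $[-1,0]$. For a constant $\lambda^*\ge0$, this triangular system has a unique steady state $S^*=S(\lambda^*)$. It is a probability vector, it depends continuously on $\lambda^*$, and $S^*_\emptyset>0$.

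The evolution operator of $\sum_i\lambda_i(t)A_i$ does not increase the $\ell^1$ norm, and $\|A_iS^*\|_1\le2$. Therefore, every trajectory satisfies
$$
\|S(t)-S^*\|_1\le e^{-\mu t}\|S(0)-S^*\|_1+2\int_0^te^{-\mu(t-t')}\|\lambda(t')-\lambda^*\|_1\,dt'. \tag{6}
$$
In particular, a trajectory converges if and only if $\lambda(t)$ does.

### 3.2 Equilibrium points

At $S=S(\lambda)$, relations (5) give $\lambda_iq_i=\mu(1-w_i)$. Since $r_1q_i\le u_i\le q_i$ and $r_1w_i\le u_i$, it follows that
$$
\mu(r_1-u_i)\le\lambda_iu_i\le\mu. \tag{7}
$$
Following Hofbauer and Sigmund (1998), we call an equilibrium *saturated* if $R_iu_i\le1$ for all $i$. This means that no absent strain can invade it.

**Proposition 1.** *System (3) has a saturated equilibrium.*

*Proof.* Define a continuous map of the box $\prod_i[0,2\mu R_i]$ into itself as follows. Its $i$-th component is the projection of $\lambda_i+\mu\big(u_i(S(\lambda))-1/R_i\big)$ onto $[0,2\mu R_i]$. By Brouwer's theorem, this map has a fixed point.

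The equality $\lambda_i=2\mu R_i$ is impossible at this point, because (7) would give $u_i<1/R_i$. Hence $u_i=1/R_i$ if $\lambda_i>0$, and $u_i\le1/R_i$ if $\lambda_i=0$. $\square$

### 3.3 Clusters of strains

We write $\sigma_k=\sigma(r_k)$ and $\tau_k=\tau(r_k)$. For $0\le k\le m-1$, put
$$
\kappa_k=r_{k+1}-r_k>0,\qquad \alpha_k=\sigma_{k+1}-\sigma_k\ge0,\qquad B_{ik}=\{j:d_{ij}\le r_k\},
$$
$$
x_{ik}=\sum_{J\cap B_{ik}=\emptyset}S_J,\qquad q_{ik}=\sum_{J\cap B_{ik}=\emptyset}\sigma(d(i,J))S_J,\qquad \Lambda_{ik}=\sum_{j\in B_{ik}}\lambda_j .
$$
Thus $x_{i0}=w_i$, $q_{i0}=q_i$, and
$$
q_{i0}\ge q_{i1}\ge\dots\ge q_{i,m-1}\ge S_\emptyset. \tag{8}
$$

The condition $J\cap B_{ik}=\emptyset$ is equivalent to $d(i,J)>r_k$. Further, $d(i,J)$ is the sum of $\kappa_l$, and $\sigma(d(i,J))$ is the sum of $\alpha_l$, over those $l$ for which $d(i,J)>r_l$. Hence
$$
u_i=\sum_{k=0}^{m-1}\kappa_kx_{ik},\qquad q_{ik}=\sum_{l=0}^{m-1}\alpha_l\,x_{i,\max(k,l)}. \tag{9}
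$$

If (4) holds, then $d_{ij}\le r_k$ is an equivalence relation. We call its classes $B_{ik}$ the *clusters of level $k$*.

**Lemma 1.** *Let (4) hold. Then $x_{ik}$ and $q_{ik}$ depend on $i$ only through the cluster $B_{ik}$, and*
$$
\dot x_{ik}=\mu-\mu x_{ik}-\Lambda_{ik}q_{ik}. \tag{10}
$$

*Proof.* If $j\in B_{ik}$, then $B_{jl}=B_{il}$ for all $l\ge k$. Hence $x_{jl}=x_{il}$ for $l\ge k$, and $q_{jk}=q_{ik}$ by (9). Summing (3) over all $J$ disjoint from $B_{ik}$ gives
$$
\dot x_{ik}=\mu-\mu x_{ik}-\sum_{j\in B_{ik}}\lambda_jq_{jk},
$$
which is (10). $\square$

The next inequality controls the cubic terms in the derivative of the Lyapunov function.

**Lemma 2.** *Let $0<\rho_0\le\dots\le\rho_{m-1}$. For $\xi\in\mathbb R^m$, put $Q_k=\sum_l\alpha_l\,\xi_{\max(k,l)}$. Then*
$$
\sum_{k=0}^{m-1}\kappa_k\rho_k\xi_kQ_k\ge0. \tag{11}
$$

*Proof.* Let $\theta_h=\tau_{h+1}-\tau_h\ge0$. By (2),
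$$
\kappa_k=\sigma_{k+1}\tau_{k+1}-\sigma_k\tau_k=\sigma_{k+1}\theta_k+\alpha_k\sum_{h<k}\theta_h .
$$
Therefore, the sum in (11) equals $\sum_h\theta_hF_h$, where
$$
F_h=\sum_{k\ge h}p_k\rho_k\xi_kQ_k,\qquad p_h=\sigma_{h+1},\qquad p_k=\alpha_k\ \ (k>h).
$$

Fix $h$. Put $Z_k=\sum_{l\ge k}p_l\xi_l$ for $h\le k\le m-1$, and $Z_m=0$. Then $Q_k=\sigma_{k+1}\xi_k+Z_{k+1}$ for $k\ge h$. Since $0\le p_k\le\sigma_{k+1}$,
$$
p_k\xi_kQ_k=\tfrac12\big(Z_k^2-Z_{k+1}^2\big)+p_k\big(\sigma_{k+1}-\tfrac12p_k\big)\xi_k^2\ \ge\ \tfrac12\big(Z_k^2-Z_{k+1}^2\big).
$$
Summation by parts gives
$$
2F_h\ge\rho_hZ_h^2+\sum_{k>h}(\rho_k-\rho_{k-1})Z_k^2\ge0.\qquad\square
$$

## 4 Main Results

### 4.1 Global stability for ultrametric distances

**Theorem 1.** *Let (4) hold. Then, for all positive $\mu,\beta_i,\gamma_i$, system (3) has exactly one saturated equilibrium $(S^*,\lambda^*)$. It is Lyapunov stable, and it attracts every trajectory in $\mathfrak D$ such that $\lambda_i(0)>0$ whenever $\lambda_i^*>0$. Every trajectory in $\mathfrak D$ converges to some equilibrium.*

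*Proof.* Take a saturated equilibrium provided by Proposition 1. We mark values at this equilibrium with an asterisk and deviations from these values with a tilde. Let $n_{ik}$ be the number of strains in $B_{ik}$. Consider the function
$$
V=\sum_i\frac1{\beta_i}\Big(\lambda_i-\lambda_i^*-\lambda_i^*\ln\frac{\lambda_i}{\lambda_i^*}\Big)+\sum_{i,k}\frac{\kappa_k\,\tilde x_{ik}^2}{2n_{ik}q_{ik}^*}, \tag{12}
$$
where the logarithmic term is omitted if $\lambda_i^*=0$. By (8), all $q_{ik}^*$ are positive.

The derivative of the first sum in (12) equals
$$
\sum_i\tilde\lambda_i(u_i-1/R_i)=\sum_i\tilde\lambda_i\tilde u_i+\sum_{i:\,\lambda_i^*=0}\lambda_i(u_i^*-1/R_i)\le\sum_i\tilde\lambda_i\tilde u_i .
$$

By Lemma 1,
$$
\dot x_{ik}=-\mu\tilde x_{ik}-\tilde\Lambda_{ik}q_{ik}^*-\Lambda_{ik}\tilde q_{ik}.
$$
If a quantity $f_i$ is constant on each cluster of level $k$, then $\sum_if_i\Lambda_{ik}/n_{ik}=\sum_if_i\lambda_i$, and the same identity holds for the deviations $\tilde\Lambda_{ik}$, $\tilde\lambda_i$. Hence the derivative of the second sum in (12) equals
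$$
-\mu\sum_{i,k}\frac{\kappa_k\tilde x_{ik}^2}{n_{ik}q_{ik}^*}-\sum_i\tilde\lambda_i\sum_k\kappa_k\tilde x_{ik}-\sum_i\lambda_i\sum_k\frac{\kappa_k\tilde x_{ik}\tilde q_{ik}}{q_{ik}^*}.
$$

By (9), the middle term is $-\sum_i\tilde\lambda_i\tilde u_i$. In the last term, each inner sum is nonnegative. This follows from Lemma 2 with $\xi_k=\tilde x_{ik}$ and $\rho_k=1/q_{ik}^*$, in view of (8) and (9). Thus
$$
\dot V\le-\mu\sum_{i,k}\frac{\kappa_k\tilde x_{ik}^2}{n_{ik}q_{ik}^*}. \tag{13}
$$
The function $V$ is positive definite in $(\tilde x,\tilde\lambda)$. Therefore, (13) and (6) imply Lyapunov stability.

Now let $\lambda_i(0)>0$ whenever $\lambda_i^*>0$. The trajectory is bounded, and (13) keeps these components $\lambda_i$ away from zero. By LaSalle's principle, $x_{ik}=x_{ik}^*$ on the $\omega$-limit set for all $i,k$. By (9), also $q_{i0}=q_{i0}^*$ on this set. Since the set is invariant, (10) gives
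$$
\lambda_iq_{i0}^*=\mu(1-x_{i0}^*)=\lambda_i^*q_{i0}^*
$$
on it. Hence $\lambda(t)\to\lambda^*$, and $S(t)\to S^*$ by (6). This argument applies to any saturated equilibrium, so there is only one.

Finally, if $\lambda_i(0)=0$ for some strains, then the trajectory does not depend on their rates $\beta_i$. We may replace these rates with numbers $\beta_i<\nu_i$, which forces $\lambda_i^*=0$ for those strains. The previous argument then shows that the trajectory converges. $\square$

When a host's protection against a new strain does not depend on which strains the host has had, the symmetry of $d$ is not needed.

**Proposition 2.** *Suppose that every host with a nonempty history $J\not\ni i$ has susceptibility $\hat\sigma_i\in(0,1]$ and infectivity $\hat\tau_i\in(0,1]$ for strain $i$, where $\hat d_i=\hat\sigma_i\hat\tau_i<1$. Then the conclusions of Theorem 1 hold.*

*Proof.* The arguments of Sections 3.1 and 3.2 remain valid with $r_1=\min_i\hat d_i$. With $x=S_\emptyset$, we have
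$$
u_i=\hat d_iw_i+(1-\hat d_i)x,\qquad q_i=\hat\sigma_iw_i+(1-\hat\sigma_i)x,\qquad \dot x=\mu-\mu x-x\sum_i\lambda_i.
$$
Replace (12) with
$$
V=\frac{\tilde x^2}{2x^*}+\sum_i\frac1{1-\hat d_i}\Big[\frac1{\beta_i}\Big(\lambda_i-\lambda_i^*-\lambda_i^*\ln\frac{\lambda_i}{\lambda_i^*}\Big)+\frac{\hat d_i\tilde w_i^2}{2q_i^*}\Big].
$$
The terms $\tilde\lambda_i\tilde w_i$ and $\tilde\lambda_i\tilde x$ cancel in the derivative, and we obtain
$$
\dot V\le-\frac{\mu\tilde x^2}{x^*}-\sum_i\frac{\mu\hat d_i\tilde w_i^2}{(1-\hat d_i)q_i^*}-\sum_i\frac{\lambda_i}{1-\hat d_i}\Big[\frac{\hat d_i\tilde w_i\tilde q_i}{q_i^*}+\frac{(1-\hat d_i)\tilde x^2}{x^*}\Big].
$$
For each $i$, the last bracket is nonnegative by Lemma 2 applied with $m=2$, $\sigma_1=\hat\sigma_i$, $\tau_1=\hat\tau_i$, $\xi=(\tilde w_i,\tilde x)$ and $\rho=(1/q_i^*,1/x^*)$. The rest of the proof of Theorem 1 is unchanged. $\square$

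### 4.2 Sustained oscillations for all other distances

**Theorem 2.** *Suppose that (4) fails. Then, for every $\mu>0$, there exist positive rates $\beta_1,\dots,\beta_n$ and $\gamma_1=\dots=\gamma_n$ such that, for Lebesgue almost every initial point in $\mathfrak D$, the bounded function $\lambda(t)$ has no limit as $t\to\infty$.*

The proof is given in Section 5. Together, the two theorems yield the following criterion.

**Corollary.** *All trajectories of (3) converge to equilibria for all transmission and recovery rates if and only if $d$ is an ultrametric.*

### 4.3 Discussion

Theorem 1 covers any number of equidistant strains. It also covers families of subtypes, each divided into lineages and further into variants, provided that cross-immunity depends only on the level at which two strains separate. The strains need not have equal reproduction numbers or equal infectious periods.

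Proposition 2 gives the complete dynamics of two strains with partial cross-immunity of arbitrary asymmetry. Let $R_1,R_2>1$. The equilibrium with strain $j$ alone is saturated exactly when
$$
R_i\big(\hat d_i+(1-\hat d_i)/R_j\big)\le1,\qquad i\ne j.
$$
If neither single-strain equilibrium is saturated, then all trajectories with both strains present converge to the unique coexistence equilibrium. Oscillations such as those found by Chung and Lui (2016) therefore do not occur when simultaneous infections are allowed.

On the other side, three distinct points on a line violate (4) whenever protection strictly decreases with distance. In the model of Gupta et al. (1998), two strains are either related or unrelated, so $d_{ij}$ takes two values for $i\neq j$. There, condition (4) says that relatedness is transitive. This fails already for two loci with two alleles each.

Theorem 2 requires no lower bound on the strength of cross-immunity or on the size of the violation of (4). The rates constructed in its proof involve one highly transmissible strain and short infections. We do not determine the full set of rates that produce oscillations, or whether the attractors are periodic. The variant of the model that forbids simultaneous infections is not covered by our results.

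## 5 Proof of Theorem 2

We rescale time so that $\mu=1$. Since (4) fails, the strains can be numbered so that
$$
a=d_{12}\le b=d_{23}<c=d_{13}.
$$
We write $\sigma_a=\sigma(a)$, $\sigma_b=\sigma(b)$, $\sigma_c=\sigma(c)$.

All strains will have the same $\nu_i=\nu$. For $k>3$, we take any $\beta_k<\nu$, so that $\lambda_k(t)\to0$. Every equilibrium then lies in the invariant face on which $\lambda_k=0$ for $k>3$ and $S_J=0$ for $J\not\subset\{1,2,3\}$. On this face,
$$
\begin{aligned}
\dot S_\emptyset&=1-(1+\lambda_1+\lambda_2+\lambda_3)S_\emptyset,\\
\dot S_1&=\lambda_1S_\emptyset-(1+\sigma_a\lambda_2+\sigma_c\lambda_3)S_1,\\
\dot S_2&=\lambda_2S_\emptyset-(1+\sigma_a\lambda_1+\sigma_b\lambda_3)S_2,\\
\dot S_3&=\lambda_3S_\emptyset-(1+\sigma_c\lambda_1+\sigma_b\lambda_2)S_3,\\
\dot S_{12}&=\sigma_a(\lambda_2S_1+\lambda_1S_2)-(1+\sigma_b\lambda_3)S_{12},\\
\dot S_{13}&=\sigma_c(\lambda_3S_1+\lambda_1S_3)-(1+\sigma_a\lambda_2)S_{13},\\
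\dot S_{23}&=\sigma_b(\lambda_3S_2+\lambda_2S_3)-(1+\sigma_a\lambda_1)S_{23},
\end{aligned}\tag{14}
$$
and
$$
\begin{aligned}
u_1&=S_\emptyset+aS_2+cS_3+aS_{23},\\
u_2&=aw_2+(1-a)S_\emptyset+(b-a)S_3,\\
u_3&=S_\emptyset+cS_1+bS_2+bS_{12}.
\end{aligned}\tag{15}
$$
Here $w_2=S_\emptyset+S_1+S_3+S_{13}$ satisfies
$$
\dot w_2=1-w_2-\lambda_2q_2,\qquad q_2=\sigma_aw_2+(1-\sigma_a)S_\emptyset+(\sigma_b-\sigma_a)S_3. \tag{16}
$$

### 5.1 Choice of the parameters

Put $\lambda_1=1/\varepsilon$. The steady state of (14) is a rational function of $(\varepsilon,\lambda_2,\lambda_3)$, which is smooth near every point with $\varepsilon=0$, $\lambda_2,\lambda_3\ge0$. It satisfies
$$
S_\emptyset=\varepsilon+O(\varepsilon^2),\qquad S_2,S_3=O(\varepsilon^2),\qquad S_{23}=O(\varepsilon^3). \tag{17}
$$
In particular, $u_1=\varepsilon+O(\varepsilon^2)$. Marking the values at $\varepsilon=0$ with a superscript zero, we have
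$$
S_1^0=\frac1{1+\sigma_a\lambda_2+\sigma_c\lambda_3},\qquad S_{12}^0=\frac{\sigma_a\lambda_2S_1^0}{1+\sigma_b\lambda_3},
$$
$$
u_2^0=aw_2^0=\frac a{1+\sigma_a\lambda_2},\qquad u_3^0=cS_1^0+bS_{12}^0. \tag{18}
$$

Fix $\lambda_3=\ell_3:=2/a$ and consider the equation
$$
\sigma_a\lambda_2=\ell_3\,\frac{c\sigma_cS_1^0+b\sigma_bS_{12}^0}{cS_1^0+bS_{12}^0}. \tag{19}
$$
Its right-hand side is continuous in $\lambda_2$ and lies between $\sigma_b\ell_3$ and $\sigma_c\ell_3$. Hence (19) has a solution $\lambda_2=\ell_2>0$. We denote the common value of the two sides by $\omega^2$, where $\omega>0$.

For small $\varepsilon>0$, let $\lambda^*=(1/\varepsilon,\ell_2,\ell_3)$ and $S^*=S(\lambda^*)$. We choose
$$
\nu=\varepsilon^{-2},\qquad \beta_i=\nu/u_i^*\quad(i=1,2,3).
$$
Then $E_\varepsilon=(S^*,\lambda^*)$ is an equilibrium of (3). Moreover,
$$
R_i=1/u_i^*>1/a,\qquad i=1,2,3. \tag{20}
$$
This follows from (17) for $i=1$, from (18) for $i=2$, and from (7) for $i=3$.

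### 5.2 Uniqueness of the coexistence equilibrium

We claim that, for small $\varepsilon$, the point $E_\varepsilon$ is the only equilibrium with $\lambda_1,\lambda_2,\lambda_3>0$.

Let $\Psi$ map $(1/\lambda_1,\lambda_2,\lambda_3)$ to the steady state value of $(u_1,u_2,u_3)$. By (18), $u_2^0$ depends only on $\lambda_2$, and
$$
\partial u_2^0/\partial\lambda_2<0,\qquad \partial u_3^0/\partial\lambda_3<0.
$$
Thus $\Psi(0,\cdot,\cdot)$ is injective on $[0,\infty)^2$. Since $u_1=\varepsilon+O(\varepsilon^2)$, the Jacobian matrix of $\Psi$ at $(0,\ell_2,\ell_3)$ is triangular and invertible. Hence $\Psi$ is injective in a neighborhood of this point.

Suppose that a second equilibrium with $\lambda_1',\lambda_2',\lambda_3'>0$ exists along a sequence $\varepsilon\to0$. Then
$$
\Psi(1/\lambda_1',\lambda_2',\lambda_3')=\Psi(\varepsilon,\ell_2,\ell_3).
$$
By (7), $\lambda_1'\to\infty$, while $\lambda_2'$ and $\lambda_3'$ stay bounded. The injectivity of $\Psi(0,\cdot,\cdot)$ gives $(\lambda_2',\lambda_3')\to(\ell_2,\ell_3)$. This contradicts the local injectivity of $\Psi$ and proves the claim.

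### 5.3 Estimation of the linearized system

We look for solutions $e^{st}(Y,L)$ of the linearization at $E_\varepsilon$ within the face. Here $Y$ is the perturbation of $S$, and $L=(L_1,L_2,L_3)$ is the perturbation of $\lambda$. Put $s=z/\varepsilon$, where $z$ belongs to the disk $|z-\mathrm i\omega|<\omega/2$.

From now on, $S_1^0$, $S_{12}^0$ and $u_i^0$ are evaluated at $(\ell_2,\ell_3)$. The symbol $O(\varepsilon^k)$ denotes either an analytic function of $z$ bounded by a constant times $\varepsilon^k$, uniformly in the disk, or a linear form in $L$ with such coefficients.

The linearization of (14) reads
$$
\begin{aligned}
(s+1+\varepsilon^{-1}+\ell_2+\ell_3)Y_\emptyset&=-S_\emptyset^*(L_1+L_2+L_3),\\
(s+1+\sigma_a\varepsilon^{-1}+\sigma_b\ell_3)Y_2&=S_\emptyset^*L_2+\ell_2Y_\emptyset-S_2^*(\sigma_aL_1+\sigma_bL_3),\\
(s+1+\sigma_c\varepsilon^{-1}+\sigma_b\ell_2)Y_3&=S_\emptyset^*L_3+\ell_3Y_\emptyset-S_3^*(\sigma_cL_1+\sigma_bL_2),\\
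(s+1+\sigma_a\varepsilon^{-1})Y_{23}&=\sigma_b(S_2^*L_3+S_3^*L_2+\ell_3Y_2+\ell_2Y_3)-\sigma_aS_{23}^*L_1,\\
(s+1+\sigma_a\ell_2+\sigma_c\ell_3)Y_1&=S_\emptyset^*L_1+\varepsilon^{-1}Y_\emptyset-S_1^*(\sigma_aL_2+\sigma_cL_3),\\
(s+1+\sigma_b\ell_3)Y_{12}&=\sigma_a(S_1^*L_2+S_2^*L_1+\ell_2Y_1+\varepsilon^{-1}Y_2)-\sigma_bS_{12}^*L_3 .
\end{aligned}
$$
The remaining components $Y_{13}$ and $Y_{123}$ are also uniquely determined by $L$. Solving these equations in order and using (17), we obtain
$$
\begin{aligned}
Y_\emptyset&=-\frac{\varepsilon^2(L_1+L_2+L_3)}{z+1}+O(\varepsilon^3),& Y_2&=\frac{\varepsilon^2L_2}{z+\sigma_a}+O(\varepsilon^3),\\
Y_3&=\frac{\varepsilon^2L_3}{z+\sigma_c}+O(\varepsilon^3),& Y_{23}&=O(\varepsilon^3),\\
Y_1&=-\frac\varepsilon zS_1^0(\sigma_aL_2+\sigma_cL_3)+O(\varepsilon^2),& Y_{12}&=\frac\varepsilon z(\sigma_aS_1^0L_2-\sigma_bS_{12}^0L_3)+O(\varepsilon^2).
\end{aligned}\tag{21}
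$$

By (16), the perturbation $W$ of $w_2$ satisfies
$$
(s+1+\sigma_a\ell_2)W=-q_2^*L_2-\ell_2\big((1-\sigma_a)Y_\emptyset+(\sigma_b-\sigma_a)Y_3\big).
$$
Since $aq_2^*=\sigma_au_2^0+O(\varepsilon)$, this gives
$$
aW=-\Big(\frac{\varepsilon\sigma_au_2^0}z+O(\varepsilon^2)\Big)L_2+O(\varepsilon^3). \tag{22}
$$

The linearized equations for $\lambda$ are
$$
\varepsilon z\,\frac{u_i^*}{\lambda_i^*}L_i-u_i(Y)=0,\qquad i=1,2,3,
$$
where $u_i(Y)$ are the linear forms (15). Note that $\varepsilon zu_1^*/\lambda_1^*=O(\varepsilon^3)$. Substituting (21) and (22), we arrive at a system $T(z)L=0$. With $M_i=u_i^0/\ell_i>0$ for $i=2,3$, the entries of $T$ are
$$
\begin{aligned}
T_{11}&=\frac{\varepsilon^2}{z+1}+O(\varepsilon^3), & T_{13}&=\varepsilon^2\Big(\frac1{z+1}-\frac c{z+\sigma_c}\Big)+O(\varepsilon^3),\\
T_{21}&=\frac{\varepsilon^2(1-a)}{z+1}+O(\varepsilon^3), & T_{23}&=\varepsilon^2\Big(\frac{1-a}{z+1}-\frac{b-a}{z+\sigma_c}\Big)+O(\varepsilon^3),\\
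T_{22}&=\varepsilon M_2\Big(z+\frac{\omega^2}z\Big)+O(\varepsilon^2), & T_{33}&=\varepsilon M_3\Big(z+\frac{\omega^2}z\Big)+O(\varepsilon^2),\\
T_{32}&=\frac{\varepsilon\sigma_a(c-b)S_1^0}z+O(\varepsilon^2), & T_{12},\,T_{31}&=O(\varepsilon^2).
\end{aligned}
$$
The same number $\omega$ appears in $T_{22}$ and $T_{33}$ because of (19). If $\det T(z)=0$, then $z/\varepsilon$ is an eigenvalue of the linearization. The eigenvector is tangent to $\mathfrak D$, because summing the linearized equations for $S$ gives $(s+1)\sum_JY_J=0$.

### 5.4 An unstable eigenvalue

For small $\varepsilon$, we can eliminate $L_1$ using the first row of $T$. This changes $T_{22}$, $T_{33}$ and $T_{32}$ by $O(\varepsilon^2)$, and replaces $T_{23}$ with
$$
T_{23}-\frac{T_{21}T_{13}}{T_{11}}=\varepsilon^2\,\frac{c-b+a(1-c)}{z+\sigma_c}+O(\varepsilon^3).
$$
Since $b<c\le1$, the constant
$$
K=\sigma_aS_1^0\,(c-b)\big(c-b+a(1-c)\big)
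$$
is positive. The equation $\det T=0$ becomes
$$
\Big[M_2\Big(z+\frac{\omega^2}z\Big)+O(\varepsilon)\Big]\Big[M_3\Big(z+\frac{\omega^2}z\Big)+O(\varepsilon)\Big]-\frac{\varepsilon K}{z(z+\sigma_c)}+O(\varepsilon^2)=0. \tag{23}
$$

Put $z=\mathrm i\omega+\sqrt\varepsilon\,\zeta$. For bounded $\zeta$, we have $z+\omega^2/z=2\sqrt\varepsilon\,\zeta+O(\varepsilon)$. After division by $\varepsilon$, the left-hand side of (23) is analytic in $\zeta$ and converges, uniformly on bounded sets as $\varepsilon\to0$, to
$$
4M_2M_3\,\zeta^2-\frac K{-\omega^2+\mathrm i\omega\sigma_c}.
$$

The constant term is not real. Therefore, this polynomial has roots $\pm\zeta_0$ with $\operatorname{Re}\zeta_0>0$. By Rouché's theorem, (23) has a root with $\zeta=\zeta_0+o(1)$. Hence, for small $\varepsilon$, the linearization at $E_\varepsilon$ has an eigenvalue
$$
s=\frac{\mathrm i\omega}\varepsilon+\frac{\zeta_0+o(1)}{\sqrt\varepsilon}
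$$
with positive real part. Since the face is invariant, $s$ is also an eigenvalue for the full system (3).

### 5.5 Non-convergence of almost all trajectories

Fix $\varepsilon$ small enough for Sections 5.1–5.4 to apply. Consider a trajectory with $\lambda_1(0),\lambda_2(0),\lambda_3(0)>0$ for which $\lambda(t)$ has a limit. By (6), this trajectory converges to an equilibrium.

Suppose that $\lambda_i=0$ at this equilibrium for some $i\le3$. Then only histories $J\subset\{1,2,3\}\setminus\{i\}$ are present, so $u_i\ge a$ at the equilibrium. By (20), $\dot\lambda_i/\lambda_i$ has a positive limit along the trajectory, which contradicts $\lambda_i(t)\to0$. By Section 5.2, the limit must therefore be $E_\varepsilon$.

We now use the center-stable manifold theorem (Shub 1987, Theorem III.7), in the following form. If the linearization of a smooth vector field at an equilibrium has an eigenvalue with positive real part, then there are a neighborhood $U$ of the equilibrium and a $C^1$ submanifold of positive codimension that contains every point whose forward trajectory stays in $U$.

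We apply this theorem in the affine space $\sum_JS_J=1$. The set of points whose trajectories converge to $E_\varepsilon$ lies in the union of the preimages of this submanifold under the time-$k$ maps, $k=0,1,2,\dots$ These maps are local diffeomorphisms, so the union has measure zero. The initial points with $\lambda_1\lambda_2\lambda_3=0$ also form a null set. This proves Theorem 2. $\square$

## 6 Conclusions

We considered a history-based model in which protection against a strain depends on its antigenic distance to the closest strain encountered earlier. If the strains form a hierarchy of nested clusters, then the fractions of hosts who have escaped each cluster obey a closed system of equations together with the forces of infection. This system has a global Lyapunov function. For all rates, trajectories with all strains present converge to the unique equilibrium that no absent strain can invade.

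If the hierarchy is violated by even one triple of strains, then for suitable rates these three strains sustain oscillations from almost every initial state. In this model, therefore, the capacity of cross-immunity to drive recurrent outbreaks is decided by the geometry of the strain space alone.
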